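\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bone}{B_1^d}
\newcommand{\knn}{\kappa^{\mathrm{nn}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title{A Polarization Proof of the Cross-Polytope Degree Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why is the $\ell_1$-norm hard to approximate by the root of a polynomial? Li recently proved that, for
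$1\le t\le d$, the best distortion of the cross-polytope in $\R^d$ by a form of degree $2t$ lies between
$(2e)^{-1/2}\sqrt{d/t}$ and $(2e)^{1/2}\sqrt{d/t}$, both for sums of squares and for arbitrary nonnegative
forms. Li's lower bound passes through symmetric function theory and Lagrange interpolation. We give a much
shorter proof with the same constants. The polarization identity bounds each coefficient of a form by its
maximum on the cross-polytope, and an average over sign vectors retains too few coefficients for the form to
be large there.

The number of retained coefficients also determines the distortion of the matching sum of squares. As a
result, that form is optimal within a factor $e$ in every dimension and every degree, and it is never worse
than Barvinok's general bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An ellipsoid cannot approximate the cross-polytope $\Bone=\{x\in\R^d:\norm{x}_1\le1\}$ within a factor smaller
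than $\sqrt d$. Level sets of forms of higher degree do better, and the problem is to say by how much. Let $K$
be a symmetric convex body with norm $\norm{\cdot}_K$, and let $p$ be a form of degree $2t$ that is positive
on $\R^d\setminus\{0\}$. Its distortion is
\[
  \rho_K(p)=\left(\frac{\max_{\norm{x}_K=1}p(x)}{\min_{\norm{x}_K=1}p(x)}\right)^{1/(2t)} .
\]
Write $\knn_t(K)$ for the infimum of $\rho_K(p)$ over all such forms, and $\kappa_t(K)$ for the infimum over
those that are sums of squares (SoS). Clearly $\knn_t(K)\le\kappa_t(K)$.

\paragraph{The universal bound and its worst case.}
\citet{Barvinok2003} showed that every symmetric body has $\kappa_t(K)=O(\sqrt{d/t})$ for $t\le d$.
\citet[Sec.~2.3]{BV2008} asked whether Barvinok's bound is optimal, and recorded lower bounds for the
cross-polytope in degrees four and six. The correct order in the whole range was found by \citet{Li2026}.

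\begin{theorem}[Li's degree law; informal version of Theorem~\ref{thm:main}]
If $1\le t\le d$, then
\[
  \frac1{\sqrt{2e}}\sqrt{\frac dt}\le\knn_t(\Bone)\le\kappa_t(\Bone)\le\sqrt{2e}\sqrt{\frac dt}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem, including the further assertions of its
formal version.

\paragraph{How the obstruction arises.}
Write a form of degree $2t$ as a sum over words $w\in\{1,\dots,d\}^{2t}$, with symmetric coefficients $a_w$.
Each $a_w$ can be read off from values of the form at points of $\ell_1$-norm at most $2t$. So if the form
is at most $1$ on $\Bone$, every coefficient is at most $e^{2t}$, whatever the dimension. Now average the form
over the sign vectors, which have $\ell_1$-norm $d$. Only the \emph{even} words survive, those in which each
letter occurs an even number of times. There are at most $(dt)^t$ of them, whereas a good approximation would
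have average comparable to $d^{2t}$. This mismatch is the lower bound.

\paragraph{How the bound is matched.}
The form $f(x)=\E(\eps^\top x)^{2t}$, with $\eps$ a uniform sign vector, has coefficient $1$ on each even word
and $0$ on every other word. It therefore saturates the preceding argument up to the factor $e^{2t}$. If $N$
is the number of even words, the two halves of the proof read
\[
\begin{array}{lcl}
\text{any positive form }p&\xrightarrow{\ \text{polarization}\ }&\rho(p)\ge e^{-1}\,d/N^{1/(2t)},\\[1mm]
\text{the form }f&\xrightarrow{\ \text{Jensen}\ }&\rho(f)=d/N^{1/(2t)}.
\end{array}
\]
All that remains is to estimate $N$ by counting.

\paragraph{Related work and scope.}
The only earlier proof for all $t\le d$ that we know of is that of \citet{Li2026}. It averages the form over
signed permutations, expands the average in power sums, restricts it to $d$ flat points, passes to reciprocal
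nodes, and estimates the weights of a Lagrange interpolation formula. Here a single classical identity
replaces these five steps. On the upper side, we use Li's form $f$, called the \emph{sign design}, and Li's
lower estimate for $N$ by pairings with distinct letters. One application of Jensen's inequality replaces the
Schur-convexity argument, and one application of Cauchy--Schwarz replaces the appeal to Barvinok's theorem for
$\Bone$. We do not treat Li's separate results on facet designs and $\ell_p$ balls.

Our tools are standard, and we prove them where they are used. The polarization identity and the resulting
constant $n^n/n!$ are classical; see \citet[Cor.~1.6]{Dineen1999} and the introduction of \citet{DGR2019}.
The upper estimate for $N$ is the even-moment case of the inequality of \citet{Khintchine1923}. The
Cauchy--Schwarz estimate for $N$ is the bound of \citet{Welch1974} for the normalized sign vectors.

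Testing against random signs is the idea behind Rademacher type. It is used for projections of polytopes in
\citet[Thm.~4.3]{BV2008}, and \citet{Li2026} notes that it handles sums of powers of linear forms. In infinite
dimensions it has long been known that $\ell_1$ has no separating polynomial and that a space with one has
type~$2$; see \citet{Kurzweil1954} and the monograph of \citet{HJ2014}. The lower bound below can be viewed as
a quantitative form of this fact. Our contribution is the observation that polarization makes the random-sign
test work for every form, with the right dependence on the degree and with Li's constant.

\paragraph{Organization.}
Section~\ref{sec:prelim} introduces even words, and Section~\ref{sec:results} states the theorem and its two
lemmas. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds.
Section~\ref{sec:discussion} comments on the method. Appendix~\ref{app:proofs} derives the remaining numerical
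assertions and an optional improvement of the constant.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
Throughout, $d$ and $t$ are positive integers, $n=2t$, $[d]=\{1,\dots,d\}$, and $\rho=\rho_{\Bone}$. The
vector $\eps$ is uniform on $\{\pm1\}^d$, and $S_d=\eps_1+\dots+\eps_d$. We put
\[
  D=\binom{d+t-1}{t},\qquad \sigma=\frac{d}{\big(\E[S_d^{2t}]\big)^{1/(2t)}} .
\]
We use the inequality $k!\ge(k/e)^k$ freely.

\paragraph{Even words.}
Every form of degree $n$ on $\R^d$ can be written as
\begin{equation}\label{eq:words}
  p(x)=\sum_{w\in[d]^n}a_w\,x_{w_1}\cdots x_{w_n},
\end{equation}
where $a_w$ is unchanged when the letters of $w$ are permuted: share the coefficient of each monomial equally
among the words that spell it. Call $w$ \emph{even} if each letter occurs in it an even number of times, and
let $N$ be the number of even words in $[d]^n$. The expectation of $\eps_{w_1}\cdots\eps_{w_n}$ is $1$ if $w$
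is even and $0$ otherwise. Hence
\begin{equation}\label{eq:average}
  \E\,p(\eps)=\sum_{w\text{ even}}a_w .
\end{equation}
Taking $p=(x_1+\dots+x_d)^n$ gives $\E[S_d^n]=N$, so $\sigma^n=d^n/N$.

\paragraph{Pairings.}
The $n$ positions can be split into $t$ pairs in $(2t-1)!!=n!/(2^tt!)$ ways. Every even word arises by
choosing such a pairing and writing one letter on each pair. When the $t$ letters are distinct, the word
determines these choices. Therefore
\begin{equation}\label{eq:pairings}
  (2t-1)!!\;d(d-1)\cdots(d-t+1)\ \le\ N\ \le\ (2t-1)!!\;d^t .
\end{equation}

\paragraph{Other bodies.}
One corollary in the theorem compares $\Bone$ with all other symmetric bodies. That comparison, and nothing
else in this note, uses the following result.

\begin{fact}[{\citealp{Barvinok2003}; \citealp[Thm.~2.2]{BV2008}}]\label{fact:barvinok}
Every symmetric convex body $K\subset\R^d$ satisfies $\kappa_t(K)\le D^{1/(2t)}$ for all $t\ge1$.
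\end{fact}

\section{Main results}
\label{sec:results}

\subsection{The degree law}

\begin{theorem}[Cross-polytope degree law]\label{thm:main}
For all $d,t\ge1$,
\begin{equation}\label{eq:main}
  \max\left\{\frac1{\sqrt{2e}}\sqrt{\frac dt},\ \frac\sigma e\right\}
  \ \le\ \knn_t(\Bone)\ \le\ \kappa_t(\Bone)\ \le\ \sigma\ \le\ \binom{d+t-1}{t}^{1/(2t)} .
\end{equation}
If $t\le d$, the last term is at most $\sqrt{2e}\sqrt{d/t}$, so both distortions are $\Theta(\sqrt{d/t})$. If
$t\to\infty$ and $t=o(d)$, then $\sigma=\sqrt{e/2}\sqrt{d/t}\,(1+o(1))$. Furthermore:
\begin{enumerate}
  \item for $t\le d$, both Barvinok's bound $D^{1/(2t)}$ and the distortion $\kappa_t(K)$ of any symmetric
  convex body $K\subset\R^d$ are at most $2e\,\knn_t(\Bone)$;
  \item for fixed $C>1$, the least degree at which $\kappa_t(\Bone)\le C$ is $\Theta_C(d)$, and the same holds
  for $\knn_t(\Bone)$.
\end{enumerate}
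\end{theorem}

This contains all of \citet[Thm.~3.1]{Li2026}. The upper bound there is $\min\{D^{1/(2t)},\sigma\}$, and
\eqref{eq:main} shows that this minimum is always $\sigma$. The bound $\sigma/e$ is an addition, and the range
of the asymptotic formula is $t=o(d)$ in place of $t=o(\sqrt d)$.

\subsection{The two lemmas}

The lower bound comes from a coefficient estimate that does not involve the dimension.

\begin{lemma}[Polarization]\label{lem:polar}
If the form \eqref{eq:words} satisfies $|p(x)|\le M\norm{x}_1^n$ on $\R^d$, then $|a_w|\le Mn^n/n!$ for every
word $w$.
\end{lemma}

The upper bound comes from one explicit form.

\begin{lemma}[Distortion of the sign design]\label{lem:sign}
The form $f(x)=\E(\eps^\top x)^{2t}$ is SoS and positive away from the origin, and
$\rho(f)=\sigma\le D^{1/(2t)}$.
\end{lemma}

\section{The obstruction: from sign vectors to coefficients}
\label{sec:lower}

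\begin{proof}[Proof of Lemma~\ref{lem:polar}]
Fix $w$. Let $\delta_1,\dots,\delta_n$ be independent uniform signs, and put
$y=\delta_1e_{w_1}+\dots+\delta_ne_{w_n}$, where $e_1,\dots,e_d$ is the standard basis. Substituting in
\eqref{eq:words} and expanding,
\[
  p(y)=\sum_{j_1,\dots,j_n\in[n]}\delta_{j_1}\cdots\delta_{j_n}\,a_{(w_{j_1},\dots,w_{j_n})} .
\]
Multiply by $\delta_1\cdots\delta_n$ and take expectations. A term vanishes unless every element of $[n]$
occurs among $j_1,\dots,j_n$, that is, unless $j$ is a permutation. Each permutation contributes $a_w$, so
\begin{equation}\label{eq:polar}
  n!\,a_w=\E\big[\delta_1\cdots\delta_n\,p(y)\big].
\end{equation}
Since $\norm{y}_1\le n$, the right side has absolute value at most $Mn^n$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $p$ be a form of degree $n$, positive away from the origin, with minimum $m$ and maximum $M$ on the
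$\ell_1$-sphere. Every sign vector has $\ell_1$-norm $d$. By \eqref{eq:average} and Lemma~\ref{lem:polar},
\begin{equation}\label{eq:key}
  m\,d^n\ \le\ \E\,p(\eps)\ =\ \sum_{w\text{ even}}a_w\ \le\ N\,\frac{n^n}{n!}\,M .
\end{equation}
Inserting $N\le n!\,d^t/(2^tt!)$ from \eqref{eq:pairings} gives
\[
  \rho(p)^{2t}=\frac Mm\ \ge\ \frac{2^t\,t!\,d^t}{(2t)^{2t}}\ \ge\ \left(\frac{d}{2et}\right)^t .
\]
Inserting instead $n^n/n!\le e^n$ and $d^n/N=\sigma^n$ gives $\rho(p)\ge\sigma/e$.
\end{proof}

\section{The construction and its distortion}
\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
The form $f$ is an average of the squares of the forms $(\eps^\top x)^t$. It is convex, and it is invariant
under permutations and sign changes of the coordinates. Let $\norm{x}_1=1$. Then $|\eps^\top x|\le1$, so
$f(x)\le1=f(e_1)$. The $d$ cyclic shifts of $(|x_1|,\dots,|x_d|)$ have average $u=(1/d,\dots,1/d)$, so Jensen's
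inequality gives
\[
  f(x)\ge f(u)=\E[S_d^n]/d^n=\sigma^{-n}.
\]
Thus $f$ is positive away from the origin and $\rho(f)=\sigma$.

Now sort the $d^t$ words of length $t$ according to their multiset of letters. There are $D$ classes; call
their sizes $c_1,\dots,c_D$. Concatenating two words of the same class gives an even word of length $n$, so
by Cauchy--Schwarz
\[
  N\ \ge\ \sum_{i=1}^Dc_i^2\ \ge\ \frac1D\Big(\sum_{i=1}^Dc_i\Big)^2=\frac{d^n}{D}.
\]
This says that $\sigma^n\le D$.
\end{proof}

Lemma~\ref{lem:sign} supplies the last two inequalities of \eqref{eq:main}, which is now proved. The other
assertions of Theorem~\ref{thm:main} are short calculations, given in Appendix~\ref{app:assembly}.

\section{Discussion}
\label{sec:discussion}

\paragraph{What the proof uses.}
The lower bound needs an upper estimate for $p$ at integer points of $\ell_1$-norm at most $2t$, and a lower
estimate for its mean over the sign vectors. No symmetry of $p$ or of the body is involved. Indeed, let $K$ be
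any symmetric body, let $v_1,\dots,v_k$ be unit vectors for its norm, and let $p$ be positive with extrema $m$
and $M$ on the unit sphere of that norm. The form $q(x)=p(\sum_ix_iv_i)$ on $\R^k$ satisfies
$|q(x)|\le M\norm{x}_1^n$ and $q(\eps)\ge m\norm{\sum_i\eps_iv_i}_K^n$ for $\eps\in\{\pm1\}^k$. The
computation of Section~\ref{sec:lower}, applied to $q$, therefore yields
\[
  \knn_t(K)\ \ge\ \frac{\big(\E\norm{\eps_1v_1+\dots+\eps_kv_k}_K^{2t}\big)^{1/(2t)}}{\sqrt{2etk}} .
\]
The cross-polytope is the case in which the numerator takes its largest possible value, $k$.

\paragraph{The remaining constant.}
The factor $e$ between the bounds $\sigma/e$ and $\sigma$ comes from Lemma~\ref{lem:polar}. For an even word
the vector $y$ in that proof is usually shorter than $n$, because repeated letters can cancel. Keeping this
cancellation gives the following improvement, which is not needed for Theorem~\ref{thm:main}.

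\begin{proposition}[A smaller gap]\label{prop:gap}
For all $d,t\ge1$,
\[
  \knn_t(\Bone)\ \ge\ \max\left\{\frac1{\sqrt{e+e^{-1}}}\sqrt{\frac dt},\ \sqrt{\frac2{e^2+1}}\;\sigma\right\}.
\]
\end{proposition}

So the factor-$e$ gap discussed in \citet[Sec.~6]{Li2026} shrinks to $\sqrt{(e^2+1)/2}<2.05$. We do not know
the sharp constant.

\paragraph{AI Disclosure.}
This note, including its proofs, was written by an AI model.

\appendix
\section{Deferred proofs}
\label{app:proofs}

\subsection{Completing the main theorem}
\label{app:assembly}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{thm:main}]
\emph{The range $t\le d$.}
Here $D\le(2d)^t/t!\le(2ed/t)^t$, that is, $D^{1/(2t)}\le\sqrt{2e}\sqrt{d/t}$. By \eqref{eq:main} this is at
most $2e\,\knn_t(\Bone)$, and Fact~\ref{fact:barvinok} then gives part~1.

\emph{The asymptotic formula.}
For $t\le d$, \eqref{eq:pairings} places $N^{1/t}$ between $(d-t)\,((2t-1)!!)^{1/t}$ and
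$d\,((2t-1)!!)^{1/t}$. Stirling's formula gives $((2t-1)!!)^{1/t}\sim2t/e$. So if $t\to\infty$ and $t=o(d)$,
then $\sigma^2=d^2/N^{1/t}\sim ed/(2t)$.

\emph{Part 2.}
If either distortion is at most $C$, then \eqref{eq:main} forces $t\ge d/(2eC^2)$. Conversely, $D$ is the
coefficient of $z^t$ in $(1-z)^{-d}$, a series with nonnegative coefficients. Taking $z=1/C$ gives
$D\le C^t\big(\tfrac C{C-1}\big)^d$. Hence $D\le C^{2t}$, and both distortions are at most $C$, whenever
$t\ge d\log\big(\tfrac C{C-1}\big)/\log C$.
\end{proof}

\subsection{The improved constant}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $p$, $m$, $M$ be as in \eqref{eq:key}, and let $w$ be an even word. Split its positions into $t$ pairs so
that each pair carries a single letter. In the proof of Lemma~\ref{lem:polar}, let $J$ be the number of pairs
whose two signs $\delta_j$ differ; it is binomial with parameters $t$ and $1/2$. These pairs cancel in $y$, so
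$\norm{y}_1\le n(1-J/t)\le ne^{-J/t}$. By \eqref{eq:polar},
\[
  n!\,|a_w|\le Mn^n\,\E\,e^{-2J}=Mn^n\theta^t,\qquad \theta=\frac{1+e^{-2}}2 .
\]
The right side of \eqref{eq:key} may therefore be multiplied by $\theta^t$, which multiplies both lower bounds
for $\rho(p)$ by $\theta^{-1/2}$. Finally, $2e\theta=e+e^{-1}$ and $e^2\theta=(e^2+1)/2$.
\end{proof}

\end{document}
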